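\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\apx}{\mathrm{apx}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Fixed Prices in Large Markets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $k$ identical units at a single price to $n$ buyers with i.i.d.\ valuations. Correa, Livanos, Pizarro and Verdugo determined how much of the optimal welfare the seller can secure when the distribution is fixed, satisfies the extreme value condition, and $n$ grows. The fraction is at least $0.712$ for one unit, at least $1-1/\sqrt{2\pi k}$ for $k$ units, and equal to one outside the Fr\'echet family. We give a short, self-contained proof of their theorem. The optimal mechanism is treated as a fixed price policy with a random price, so that its welfare and the seller's are expressed through one function, the mean valuation above a quantile. A single application of dominated convergence then covers all three extreme value families, and both constants follow from the log-convexity of the Gamma function. The matching upper bounds take a few more lines.
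\end{abstract}

\section{Introduction}

How much welfare is lost by posting the same price to every buyer? With one item and $n$ i.i.d.\ buyers, a fixed price secures a fraction $1-1/e$ of the expected maximum valuation, and no better constant holds for all instances \cite{EHKS}. The hard instances, however, change with $n$. Correa, Livanos, Pizarro and Verdugo \cite{CLPV}, extending \cite{CPV}, studied the \emph{large market} regime, where the distribution stays fixed as buyers are added. Their main theorem gives the guarantee of a fixed price for any number of units and any distribution satisfying the extreme value condition. For one unit, it raises $1-1/e\approx0.632$ to $0.712$.

The proof in \cite{CLPV} handles the three extreme value families separately. The Fr\'echet case goes through the limit law of each of the top $k$ order statistics, a theorem on convergence of moments, and an induction that sums the $k$ resulting means. The Gumbel case also needs Von Mises representations and several lemmas about them. In this work we show that none of these tools is necessary.

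\subsection{Our Results and Contribution}

The guarantees below are those of \cite{CLPV}. Our contribution is the proof, whose steps we now outline.

\paragraph{Fixed Price Approximation Guarantees.}
Let $A(p)$ be the mean valuation among the top fraction $p$ of the population. A price accepted with probability $p$ earns expected welfare $A(p)$ per unit sold. The optimal mechanism sells all $k$ units to the buyers above the $(k+1)$-st highest valuation, so its expected welfare is $k\,\EE(A(P))$, where $P$ is the random quantile of that valuation. This identity removes the sum over order statistics. It also removes the need for a moment convergence theorem: $A(p)$ is non-increasing and $pA(p)$ is non-decreasing, which supplies a dominating function for free.

The extreme value condition is used only to show that $A$ scales like a power $p^{-\gamma}$ near zero. The Gumbel and reversed Weibull families together form the case $\gamma=0$, for a simple reason: valuations are non-negative, while these limit laws are unbounded below.

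\paragraph{Constants and Tightness.}
When the expected demand is held fixed, the limit ratio is log-concave in $\gamma$. A lower bound over an interval of exponents therefore only has to be checked at the two endpoints. One interval gives $1-1/\sqrt{2\pi k}$, and four intervals give $0.712$. In \cite{CLPV}, the latter constant is reported as the numerical minimum of an expression involving the Lambert function. We also give a short proof of the tightness theorem of \cite{CLPV}. We do not revisit the results of that paper on revenue and competition complexity.

\subsection{Related Work}

The large market analysis of prophet inequalities goes back to Kennedy and Kertz \cite{KK}, who treated the optimal dynamic policy for one unit. Livanos and Mehta \cite{LM} recover their result through regular variation and Karamata's theorem, and extend it to cost minimization. Kong and Murthy \cite{KM} treat dynamic policies for $k$ units against the same benchmark as ours, and quote the fixed price guarantee from \cite{CPV,CLPV}. We know of no proof of that guarantee other than the original one. Without the large market assumption, the guarantee of a fixed price for $k$ units is $1-e^{-k}k^k/k!$; see, e.g., \cite{Yan,DFK,AM}.

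Several of our ingredients are known, although we prove them here. The formula for the welfare of a fixed price, and the choice of expected demand $k$ for the bound $1-1/\sqrt{2\pi k}$, are as in \cite{CLPV}, where log-convexity enters through Gautschi's inequality. Quantile formulations are standard in this area \cite{Yan,CFHOV,BPV}, and conditioning on an order statistic is a textbook device \cite{DN}. Lemma~\ref{lem:Q} is a classical fact going back to Gnedenko \cite{Gne} (see \cite[Section 1.2]{HF}), and its Fr\'echet case follows the usual convergence of types argument. The limit in Lemma~\ref{lem:A} is a form of Karamata's theorem. For the asymptotics of expected extremes, see Pickands \cite{Pic} and Le\v{s}anovsk\'y and Omey \cite{LO}.

\section{Preliminaries}

Throughout, $F$ is a continuous distribution over the non-negative reals; \cite{CLPV} assumes absolute continuity. The valuations $X_1,\dots,X_n$ are i.i.d.\ according to $F$, and $M_n^1\ge\dots\ge M_n^n$ are their order statistics. We define
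\[
Q(u)=\inf\{t:F(t)\ge 1-u\}\quad (0<u<1),
\qquad
A(p)=\frac1p\int_0^pQ(u)\dd u\quad (0<p\le1).
\]
The function $Q$ is positive and non-increasing, and $F(Q(u))=1-u$. Thus $Q(u)$ is a price that each buyer accepts with probability $u$.

The distribution $F$ satisfies the \emph{extreme value condition}, with \emph{extreme type} $H$, if $H$ is a non-degenerate distribution and there are $a_n>0$ and $b_n\in\RR$ with
\begin{equation}\label{eq:ev}
F^n(a_nt+b_n)\to H(t)\qquad\text{for every }t\in\RR .
\end{equation}
By the Fisher--Tippett--Gnedenko theorem \cite{Gne,HF}, the sequences can be chosen so that $H$ is one of the laws in Table~\ref{tab:types}. The table also defines the exponent $\gamma$ that we use. As in \cite{CLPV}, we take $\alpha>1$ in the Fr\'echet family, so that $\gamma\in[0,1)$ in all cases.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|}
\hline
Extreme type & $H(t)$ & $\gamma$\\
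\hline\hline
Fr\'echet, $\alpha>1$ & $\exp(-t^{-\alpha})$ for $t>0$, and $0$ otherwise & $1/\alpha$\\
Gumbel & $\exp(-e^{-t})$ & $0$\\
Reversed Weibull, $\alpha>0$ & $\exp(-(-t)^{\alpha})$ for $t<0$, and $1$ otherwise & $0$\\
\hline
\end{tabular}
\caption{The three families. Our $\gamma$ is the positive part of the usual extreme value index.}
\label{tab:types}
\end{table}

\section{Welfare Guarantees in Large Markets}

The \emph{fixed price policy} with price $T$ serves the buyers whose valuations exceed $T$, in order of arrival, until the $k$ units run out. Let $\calR^n_{k,T}$ be the sum of the valuations it serves. Its large market guarantee is
\[
\apx_k(F)=\liminf_{n\to\infty}\ \sup_{T\ge0}\ \frac{\EE(\calR^n_{k,T})}{\OPT_n},
\qquad\text{where}\quad \OPT_n=\sum_{j=1}^k\EE(M_n^j).
\]
Clearly $\apx_k(F)\le1$. The following is Theorem 1 of \cite{CLPV}.

\begin{theorem}\label{thm:main}
Suppose that $F$ satisfies the extreme value condition, and let $k$ be a positive integer.
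\begin{enumerate}[label=\normalfont(\alph*)]
\item If the extreme type is Fr\'echet with parameter $\alpha>1$, then $\apx_k(F)\ge\varphi_k(\alpha)$, where
\[
\varphi_k(\alpha)=\frac{\Gamma(k)}{\Gamma(k+1-1/\alpha)}\max_{x>0}\ x\exp(-x^{-\alpha})\sum_{j=1}^k\sum_{s=j}^\infty\frac{x^{-s\alpha}}{s!}.
\]
Moreover, $\varphi_1(\alpha)\ge0.712$ and $\varphi_k(\alpha)\ge1-1/\sqrt{2\pi k}$.
\item If the extreme type is Gumbel or reversed Weibull, then $\apx_k(F)=1$.
\end{enumerate}
\end{theorem}

The next statement contains Theorem 2 of \cite{CLPV}, which is the case of the Pareto distribution with parameter $2$.

\begin{theorem}\label{thm:tight}
If $F$ has extreme type Fr\'echet with parameter $\alpha>1$, then $\apx_k(F)=\varphi_k(\alpha)$ for every $k$. Furthermore, $\varphi_k(2)=1-(1+o(1))/\sqrt{2\pi k}$ as $k\to\infty$.
\end{theorem}

Theorem~\ref{thm:main} is proved in Appendix~\ref{app:main}, and Theorem~\ref{thm:tight} in Appendix~\ref{app:tight}. Both proofs describe a price by its expected demand $\lambda$. Let $N_\lambda$ be a Poisson random variable with mean $\lambda$, and for $\lambda>0$ and $\gamma\in[0,1]$ put
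\[
m_k(\lambda)=\EE(\min\{k,N_\lambda\})=e^{-\lambda}\sum_{j=1}^k\sum_{s=j}^\infty\frac{\lambda^s}{s!},
\qquad
\rho_k(\lambda,\gamma)=\frac{\Gamma(k)}{\Gamma(k+1-\gamma)}\,\lambda^{-\gamma}m_k(\lambda).
\]
The substitution $\lambda=x^{-\alpha}$ shows that
\begin{equation}\label{eq:phi}
\varphi_k(\alpha)=\max_{\lambda>0}\rho_k(\lambda,1/\alpha).
\end{equation}
The maximum is attained, since $m_k(\lambda)\le\min\{k,\lambda\}$ makes the objective vanish at $0$ and at $\infty$.

{\small
\begin{thebibliography}{99}
\bibitem{AS} M. Abramowitz and I. A. Stegun. \emph{Handbook of Mathematical Functions}. National Bureau of Standards, 1964.
\bibitem{AM} N. Arnosti and W. Ma. Tight guarantees for static threshold policies in the prophet secretary problem. \emph{Operations Research} 71 (2023), 1777--1788.
\bibitem{BPV} J. Brustle, S. Perez-Salazar and V. Verdugo. Splitting guarantees for prophet inequalities via nonlinear systems. arXiv:2406.17767 (2024).
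\bibitem{CFHOV} J. Correa, P. Foncea, R. Hoeksma, T. Oosterwijk and T. Vredeveld. Posted price mechanisms and optimal threshold strategies for random arrivals. \emph{Mathematics of Operations Research} 46 (2021), 1452--1478.
\bibitem{CLPV} J. Correa, V. Livanos, D. Pizarro and V. Verdugo. Posted pricing and competition in large markets. arXiv:2505.18061 (2025).
\bibitem{CPV} J. Correa, D. Pizarro and V. Verdugo. Optimal revenue guarantees for pricing in large markets. In \emph{SAGT} (2021), 221--235.
\bibitem{DN} H. A. David and H. N. Nagaraja. \emph{Order Statistics}, third edition. Wiley, 2003.
\bibitem{DFK} P. D\"utting, F. Fischer and M. Klimm. Revenue gaps for static and dynamic posted pricing of homogeneous goods. arXiv:1607.07105 (2016).
\bibitem{EHKS} S. Ehsani, M. Hajiaghayi, T. Kesselheim and S. Singla. Prophet secretary for combinatorial auctions and matroids. \emph{SIAM Journal on Computing} 53 (2024), 1641--1662.
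\bibitem{Gne} B. Gnedenko. Sur la distribution limite du terme maximum d'une s\'erie al\'eatoire. \emph{Annals of Mathematics} 44 (1943), 423--453.
\bibitem{HF} L. de Haan and A. Ferreira. \emph{Extreme Value Theory: An Introduction}. Springer, 2006.
\bibitem{KK} D. P. Kennedy and R. P. Kertz. The asymptotic behavior of the reward sequence in the optimal stopping of i.i.d.\ random variables. \emph{Annals of Probability} 19 (1991), 329--341.
\bibitem{KM} J. Kong and K. Murthy. Multiunit i.i.d.\ prophet inequalities via extreme value asymptotics. arXiv:2602.18756 (2026).
\bibitem{LO} A. Le\v{s}anovsk\'y and E. Omey. Moments of order statistics. \emph{\v{C}asopis pro p\v{e}stov\'an\'{\i} matematiky} 115 (1990), 293--306.
\bibitem{LM} V. Livanos and R. Mehta. Minimization i.i.d.\ prophet inequality via extreme value theory: A unified approach. arXiv:2411.19851 (2024).
\bibitem{Pic} J. Pickands III. Moment convergence of sample extremes. \emph{Annals of Mathematical Statistics} 39 (1968), 881--889.
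\bibitem{Yan} Q. Yan. Mechanism design via correlation gap. In \emph{SODA} (2011), 710--719.
\end{thebibliography}}

\appendix

\section{Welfare Guarantees: Proof of Theorem~\ref{thm:main}}\label{app:main}

We begin by writing both sides of the ratio in terms of $A$.

\begin{proposition}\label{prop:formulas}
Let $n>k$, and let $P_n$ be the $(k+1)$-st smallest of $n$ independent uniform variables on $(0,1)$. For every price $T$ with $p=1-F(T)>0$,
\[
\EE(\calR^n_{k,T})=A(p)\,\EE(\min\{k,\Bin(n,p)\}),
\qquad\text{and}\qquad
\OPT_n=k\,\EE(A(P_n)).
\]
\end{proposition}

\begin{proof}
Write $X_i=Q(U_i)$ with $U_1,\dots,U_n$ independent and uniform on $(0,1)$. Then $X_i>T$ exactly when $U_i<p$. Condition on the set of such buyers. This set determines who is served, and its members have $U_i$ uniform on $(0,p)$, hence mean valuation $A(p)$. The first formula follows.

The $k$ highest valuations come from the $k$ smallest $U_i$. Given $P_n$, these form an ordered sample of $k$ independent uniform variables on $(0,P_n)$. The conditional mean of the sum of their valuations is therefore $kA(P_n)$.
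\end{proof}

\subsection{Extreme Value Theory: Scaling of the Quantiles}

From now on $F$ satisfies \eqref{eq:ev}, and $\gamma\in[0,1)$ is given by Table~\ref{tab:types}. The next lemma is the only place where \eqref{eq:ev} is used.

\begin{lemma}\label{lem:Q}
For every $x>0$, we have $Q(xu)/Q(u)\to x^{-\gamma}$ as $u\to0$.
\end{lemma}

\begin{proof}
Let $h(x)$ solve $H(h(x))=e^{-x}$. If $n\to\infty$ and $nu\to x$, then $F^n(Q(u))=(1-u)^n\to e^{-x}$. Since $H$ is strictly increasing at $h(x)$, comparison with \eqref{eq:ev} gives
\begin{equation}\label{eq:inverse}
Q(u)=b_n+a_n\bigl(h(x)+o(1)\bigr).
\end{equation}
It suffices to find $c_n$ such that $Q(u)/c_n\to x^{-\gamma}$ whenever $n\to\infty$ and $nu\to x>0$. Indeed, we can then take $n=\lfloor1/u\rfloor$ and apply this to both $xu$ and $u$.

\emph{Gumbel and reversed Weibull.} For every real $t$ we have $H(t)>0$. As valuations are non-negative, \eqref{eq:ev} forces $a_nt+b_n\ge0$ for large $n$. Hence $b_n/a_n\to\infty$, and $c_n=b_n$ works by \eqref{eq:inverse}.

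\emph{Fr\'echet.} Here $h(x)=x^{-\gamma}$, so $c_n=a_n$ works once we show that $r_n=|b_n|/a_n\to0$. Applying \eqref{eq:inverse} to $u=x/n$ with the market sizes $n$ and $\ell=\lfloor n/2\rfloor$, we get
\[
b_n+a_n\bigl(x^{-\gamma}+o(1)\bigr)=b_\ell+a_\ell\bigl(2^\gamma x^{-\gamma}+o(1)\bigr).
\]
Subtracting the cases $x=1$ and $x=2$ gives $a_\ell/a_n\to2^{-\gamma}$, and substituting back gives $(b_n-b_\ell)/a_n\to0$. Thus $r_n\le\theta r_{\lfloor n/2\rfloor}+o(1)$ for any fixed $\theta\in(2^{-\gamma},1)$. By induction $r_n$ is bounded, and then $\limsup r_n\le\theta\limsup r_n$ shows that $r_n\to0$.
\end{proof}

\begin{lemma}\label{lem:A}
The function $A$ is finite. For every $x>0$, the ratio $A(xu)/A(u)$ is at most $\max\{1,1/x\}$ whenever it is defined, and it tends to $x^{-\gamma}$ as $u\to0$.
\end{lemma}

\begin{proof}
We have $\int_0^1Q\le\sum_{j\ge1}2^{-j}Q(2^{-j})$. By Lemma~\ref{lem:Q}, the ratio of consecutive terms tends to $2^{\gamma-1}<1$, so $A$ is finite. The bound holds because $A(p)$ is non-increasing and $pA(p)$ is non-decreasing. Finally,
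\[
\frac{A(xu)}{A(u)}=\frac{\int_0^1Q(xus)\dd s}{\int_0^1Q(us)\dd s},
\]
and the ratio of the integrands tends to $x^{-\gamma}$ uniformly in $s$, by Lemma~\ref{lem:Q} and since $us\le u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: All Three Families}

The theorem rests on the following two limits. We first derive the theorem from them, and prove them afterwards.

\begin{lemma}\label{lem:limits}
If the prices $T_n$ satisfy $n(1-F(T_n))\to\lambda\in(0,\infty)$, then
\[
\frac{\EE(\calR^n_{k,T_n})}{A(1/n)}\to\lambda^{-\gamma}m_k(\lambda)
\qquad\text{and}\qquad
\frac{\OPT_n}{A(1/n)}\to\frac{\Gamma(k+1-\gamma)}{\Gamma(k)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking $T_n=Q(\lambda/n)$ in Lemma~\ref{lem:limits}, we obtain
\[
\apx_k(F)\ge\rho_k(\lambda,\gamma)\qquad\text{for every }\lambda>0.
\]
If $\gamma=0$, the right-hand side is $m_k(\lambda)/k$, which tends to one as $\lambda\to\infty$. This proves (b). If $\gamma=1/\alpha$, then \eqref{eq:phi} gives $\apx_k(F)\ge\varphi_k(\alpha)$.

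It remains to bound $\varphi_k$. Since $\log\Gamma$ is convex, $\log\rho_k(\lambda,\gamma)$ is concave in $\gamma$. So, for fixed $\lambda$, the minimum of $\rho_k(\lambda,\cdot)$ over any subinterval of $[0,1]$ is attained at an endpoint.

For general $k$, take $\lambda=k$ and the whole interval $[0,1]$. Both endpoint values equal
\begin{equation}\label{eq:stirling}
\frac{m_k(k)}{k}=1-e^{-k}\sum_{s=0}^{k-1}\Bigl(1-\frac sk\Bigr)\frac{k^s}{s!}
=1-\frac{e^{-k}k^k}{k!}\ge1-\frac1{\sqrt{2\pi k}},
\end{equation}
where the sum telescopes and the last step is Stirling's inequality.

For $k=1$, we have $\rho_1(\lambda,\gamma)=(1-e^{-\lambda})\lambda^{-\gamma}/\Gamma(2-\gamma)$. We cover $[0,1]$ by four intervals, with one value of $\lambda$ for each. The entries below are rounded down. They use $\Gamma(1)=\Gamma(2)=1$ and the tabulated values $\Gamma(3/2)<0.8863$, $\Gamma(7/5)<0.8873$ and $\Gamma(4/3)<0.8930$ \cite[Chapter 6]{AS}.
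\[
\begin{array}{|c|c|c|c|}
\hline
\text{Interval for }\gamma & \lambda & \rho_1\text{ at left endpoint} & \rho_1\text{ at right endpoint}\\
\hline\hline
{[0,\,1/2]}   & 1.25 & 0.7134 & 0.7200\\
{[1/2,\,3/5]} & 1    & 0.7132 & 0.7124\\
{[3/5,\,2/3]} & 0.9  & 0.7124 & 0.7128\\
{[2/3,\,1]}   & 0.7  & 0.7150 & 0.7191\\
\hline
\end{array}
\]
All eight values exceed $0.712$, and hence so does $\varphi_1(\alpha)$ for every $\alpha>1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limits}]
Let $p_n=1-F(T_n)$. Lemma~\ref{lem:A} and the monotonicity of $A$ give $A(p_n)/A(1/n)\to\lambda^{-\gamma}$. Since $\Bin(n,p_n)$ converges in distribution to $N_\lambda$, the first limit follows from Proposition~\ref{prop:formulas}.

For the second limit, the density of $nP_n$ on $(0,n)$ is
\[
g_n(x)=\frac{x^k}{k!}\Bigl(1-\frac xn\Bigr)^{n-k-1}\prod_{i=1}^k\Bigl(1-\frac in\Bigr).
\]
It converges pointwise to $x^ke^{-x}/k!$, and it is at most $x^ke^{-x/2}$ when $n\ge2k+2$. By Proposition~\ref{prop:formulas} and Lemma~\ref{lem:A},
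\[
\frac{\OPT_n}{A(1/n)}=k\int_0^n\frac{A(x/n)}{A(1/n)}\,g_n(x)\dd x
\ \longrightarrow\ k\int_0^\infty x^{-\gamma}\,\frac{x^ke^{-x}}{k!}\dd x=\frac{\Gamma(k+1-\gamma)}{\Gamma(k)},
\]
where the convergence is dominated by the integrable function $\max\{1,1/x\}\,x^ke^{-x/2}$.
\end{proof}

\section{Tightness: Proof of Theorem~\ref{thm:tight}}\label{app:tight}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $\gamma=1/\alpha\in(0,1)$. Take any prices $T_n$ with $p_n=1-F(T_n)>0$, and any subsequence along which $np_n\to\lambda\in[0,\infty]$. If $0<\lambda<\infty$, then by Lemma~\ref{lem:limits} the ratio $\EE(\calR^n_{k,T_n})/\OPT_n$ tends to $\rho_k(\lambda,\gamma)\le\varphi_k(\alpha)$. Otherwise, fix $x>0$. By Proposition~\ref{prop:formulas}, for large $n$,
\[
\EE(\calR^n_{k,T_n})\le
\begin{cases}
np_nA(p_n)\le xA(x/n) & \text{if }\lambda=0,\\
kA(p_n)\le kA(x/n) & \text{if }\lambda=\infty.
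\end{cases}
\]
After division by $A(1/n)$, these bounds tend to $x^{1-\gamma}$ and $kx^{-\gamma}$. Letting $x\to0$ in the first case and $x\to\infty$ in the second shows that the ratio tends to zero. Hence $\apx_k(F)\le\varphi_k(\alpha)$, and Theorem~\ref{thm:main} gives equality.

Now let $\alpha=2$, let $\lambda_k$ attain the maximum in \eqref{eq:phi}, and put $v_k=m_k(\lambda_k)/\sqrt{k\lambda_k}$. Log-convexity gives $\Gamma(k+1)^2\le(k+1/2)\,\Gamma(k+1/2)^2$, so
\[
\varphi_k(2)=\frac{\Gamma(k+1)}{\sqrt k\,\Gamma(k+1/2)}\,v_k\le\sqrt{1+\frac1{2k}}\;v_k .
\]
By \eqref{eq:stirling} and the choice of $\lambda_k$,
\[
1-\frac1{\sqrt{2\pi k}}\le v_k\le\min\Bigl\{\sqrt{\lambda_k/k},\sqrt{k/\lambda_k}\Bigr\},
\]
and therefore $z_k=(\lambda_k-k)/\sqrt k$ is bounded. Along any subsequence with $z_k\to z$, the variable $(N_{\lambda_k}-k)/\sqrt k$ converges in distribution to $Z+z$, with $Z$ standard normal. Since $\EE|Z+z|\ge\EE|Z|=\sqrt{2/\pi}$, Fatou's lemma yields $\EE|N_{\lambda_k}-k|\ge(1-o(1))\sqrt{2k/\pi}$. Using $\min\{k,N\}=(k+N-|N-k|)/2$, we conclude that
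\[
v_k=\frac{k+\lambda_k}{2\sqrt{k\lambda_k}}-\frac{\EE|N_{\lambda_k}-k|}{2\sqrt{k\lambda_k}}
\le1+O(1/k)-\frac{1-o(1)}{\sqrt{2\pi k}}.
\]
Thus $\varphi_k(2)\le1-(1-o(1))/\sqrt{2\pi k}$, and Theorem~\ref{thm:main} provides the matching lower bound.
\end{proof}

\end{document}
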